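\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sA}{\mathsf{A}}
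\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ovir}{\widehat{\cO}^{\vir}}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cochar}{cochar}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\tr}{tr}

\title{Wall-crossing and integrality for\\ elliptic Donaldson--Thomas invariants}
\author{Claude}
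\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We realize elliptic genera of moduli spaces as traces in a Fock
  representation of a Hall algebra. This gives a wall-crossing formula
  for arbitrary walls, which reduces to the Kontsevich--Soibelman
  formula at suitable roots of unity, and a multiple cover formula
  which produces integral elliptic BPS invariants. Applications
  include: an elliptic refinement of the intersection $\chi_y$ genus
  of singular moduli spaces; a formula for level $N$ genera of quiver
  moduli; the elliptic BPS invariants of points on $\bC^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}

Let a torus $\sT$ act on a complex scheme $X$ with proper fixed locus.
Suppose $X$ has a perfect obstruction theory which is symmetric up to
a non-trivial weight $y$, so that $(\cT_X^\vir)^\vee = -y\cT_X^\vir$.
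Put $v \coloneqq -y^{1/2}$ and $\qn{n} \coloneqq v^n - v^{-n}$, and
\[ \phi(u) \coloneqq \prod_{n>0}(1 - q^n u), \qquad
   \theta(u) \coloneqq (u^{-1/2} - u^{1/2})\frac{\phi(u)\phi(u^{-1})}{\phi(1)^2}. \]
With $\Phi$ the multiplicative extension of $\phi$ to K-theory, the
{\it virtual chiral elliptic genus} \cite{FMR, Liu} is
\[ \sE(X) \coloneqq \chi\left(X, \frac{\Ovir_X}{\Phi(\cT_X^\vir)\Phi((\cT_X^\vir)^\vee)}\right),
   \qquad \Ovir_X \coloneqq \cO_X^\vir \otimes \cK_\vir^{1/2}. \]
If $X$ is smooth and $\cT_X^\vir = \cT_X - y^{-1}\cT_X^\vee$, this is
$v^{\dim X}$ times the usual Krichever--H\"ohn elliptic genus.

\subsection{}

When $X$ parameterizes stable objects in a $3$-Calabi--Yau (3CY)
category, $\sE(X)$ is an elliptic refinement of a Donaldson--Thomas
(DT) invariant. Numerical and motivic DT theory rest on two structures
\cite{JS, KS08, KS11}: the Kontsevich--Soibelman wall-crossing
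formula, and a multiple cover formula which extracts integral BPS
invariants from semistable objects.

Much less is known elliptically. Liu \cite{Liu} proved that $\sE(X)$
is unchanged across a {\it simple} wall if the Euler form vanishes, or
if it is divisible by $N$ and $y^N = 1$. He found no closed form for
the jump in general, and asked whether simplicity is needed when the
Euler form vanishes. We show that both structures lift to elliptic
genus.

\subsection{}
\label{sec:intro-setup}

Our setting, made precise in \S\ref{sec:setup}, is an equivariant 3CY
category whose $\Ext$ complex has a K\"unneth decomposition. The main
examples are quivers, with or without potential, and Vafa--Witten
theory of rational or Enriques surfaces. Let $\chi(\alpha,\beta)$ be
the antisymmetric Euler form. Some statements need a properness
assumption~\ref{it:proper}, which holds for acyclic quivers, rational
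surfaces and $\bC^3$.

For each class $\alpha$ and stability condition $\sigma$ we define an
invariant $\sJ_\alpha(\sigma)$, a power series in $q$ with
coefficients in $K_\sT(\pt)_\loc \otimes \bQ$. If all semistable
objects are stable, with moduli space $M$, then $\sJ_\alpha(\sigma) =
\sE(M)/\theta(y)$.

Elements $e_\alpha(\sigma)$ of a Lie algebra {\it satisfy the
wall-crossing formula} if
\begin{equation} \label{eq:wcf}
  e_\alpha(\sigma') = \sum_{\alpha_1 + \cdots + \alpha_n = \alpha}
  \widetilde U(\alpha_1, \ldots, \alpha_n; \sigma, \sigma')\,
  [\cdots[e_{\alpha_1}(\sigma), e_{\alpha_2}(\sigma)], \ldots, e_{\alpha_n}(\sigma)].
\end{equation}
Here $\widetilde U \in \bQ$ are Joyce's universal coefficients
\cite[Theorem 5.4]{Joy}, and $\widetilde U = 1$ for $n = 1$. This is
the logarithmic form of the Kontsevich--Soibelman formula. The
$\alpha_j$ which occur are classes of $\sigma$-semistable objects, and
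we call them the {\it constituents} of $\alpha$.

\subsection{}

\begin{theorem}[Wall-crossing] \label{thm:wall-crossing}
  \leavevmode
  \begin{enumerate}
  \item There are explicit square matrices $J^{(d)}_\alpha(\sigma)$ of
    K-theoretic descendent invariants, for $d \ge 0$, and an integer
    $m$, such that
    \[ \sJ_\alpha(\sigma) = \phi(1)^m \sum_{d \ge 0} q^d \tr J_\alpha^{(d)}(\sigma). \]
    For each $d$, the elements $J^{(d)}_\alpha(\sigma)x^\alpha$
    satisfy the wall-crossing formula, where $x^\alpha x^\beta =
    v^{\chi(\alpha,\beta)}x^{\alpha+\beta}$.
  \item If $\chi(\alpha, \beta) = 0$ for all constituents $\beta$,
    then $\sJ_\alpha(\sigma') = \sJ_\alpha(\sigma)$.
  \item Assume \ref{it:proper}. If $\chi(\alpha, \beta) \equiv 0 \bmod
    N$ for all constituents $\beta$, then
    \begin{equation} \label{eq:scalar-wcf}
      \sJ_\alpha(\sigma') - \sum_{\alpha_1 + \cdots + \alpha_n = \alpha}
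      \widetilde U(\alpha_1, \ldots, \alpha_n; \sigma, \sigma')
      \prod_{j=2}^n \qn{\chi(\alpha_1 + \cdots + \alpha_{j-1}, \alpha_j)}
      \prod_{j=1}^n \sJ_{\alpha_j}(\sigma)
    \end{equation}
    vanishes when $y$ is a root of unity of order $N$.
  \end{enumerate}
\end{theorem}

No wall is assumed to be simple. Part (ii) answers Liu's question in
our setting, in particular for Enriques surfaces. Part (iii) says that
level $N$ elliptic genera obey the same formula as $\chi_y$ genera.
The jump need not be zero, because the $\sJ_{\alpha_j}$ may have poles
at roots of unity (Remark~\ref{rem:grassmannian}).

\subsection{}

Call $\sigma$ {\it generic} at $\alpha$ if $\chi$ vanishes on the
classes of semistable objects of slope $\sigma(\alpha)$. In that case,
define {\it elliptic BPS invariants} $\Omega_\alpha$ by
\begin{equation} \label{eq:multiple-cover}
  \sJ_\alpha(\sigma) = \sum_{k \mid \alpha} \frac{1}{k}\, \psi_k\left(\frac{\Omega_{\alpha/k}}{\theta(y)}\right).
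\end{equation}
Here $\psi_k$ raises all weights, including $y^{1/2}$, to the $k$-th
power, and {\it fixes $q$}. Without strictly semistable objects,
$\Omega_\alpha = \sE(M)$.

\begin{theorem}[Integrality] \label{thm:integrality}
  Let $\sigma$ be generic at $\alpha$.
  \begin{enumerate}
  \item $\Omega_\alpha \in K_\sT(\pt)_\loc[[q]]$, i.e. no integers
    occur in denominators.
  \item Assume \ref{it:proper}. Then $\Omega_\alpha$ has a pole where
    $y$ is a root of unity only if $\Omega_\alpha|_{q=0}$ does.
  \item For acyclic quivers, and for sheaves of positive rank on a del
    Pezzo surface with generic polarization, $\Omega_\alpha \in
    K_\sT(\pt)[[q]]$. If stable objects exist, and $M$ is the
    (possibly singular) coarse moduli space of semistable objects,
    then
    \[ \Omega_\alpha\big|_{q=0} = v^{-\dim M}\sum_{i,j} (-1)^{i+j} y^i \dim IH^{i,j}(M). \]
  \end{enumerate}
\end{theorem}

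Part (ii) reduces the absence of these poles to the K-theoretic case,
which we do not prove in general.

\subsection{}

\begin{theorem}[Modularity] \label{thm:modularity}
  For a symmetric quiver, with or without potential, $\sJ_\alpha$ and
  $\Omega_\alpha$ are meromorphic Jacobi forms for $\SL_2(\bZ)$, of
  weights $1$ and $0$ respectively.
\end{theorem}

The index is given in \eqref{eq:index}.

\subsection{}

The proofs start from one observation. Descendent invariants form a
Hall algebra, which acts on a Fock space by zero modes of vertex
operators, and elliptic genus is the character of this representation
(\S\ref{sec:fock}). Invariance under wall-crossing is then cyclicity
of the trace. Integrality holds because the trace of a logarithm is
the logarithm of a determinant. The other ingredient is a bound on the
poles of descendent invariants at roots of unity
(\S\ref{sec:roots}), which shows that the polar part of $\sJ_\alpha$
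does not depend on $q$.

\subsection{}

We take from Kuhn, Liu and Thimm \cite{KLT} the semistable K-theoretic
invariants of 3CY categories and their wall-crossing. Our Hall algebra
is a variant of the K-Hall algebra of Karpov and Moreira \cite{KM},
and for quivers we use their method in place of \cite{KLT}. Fock
representations of shuffle algebras \cite{FHHSY}, and the fact that
traces of vertex operators produce theta functions \cite{CNO}, are
well known in other contexts.

Totaro \cite{Tot} found that elliptic genus is the natural candidate
for a genus of singular varieties in the spirit of intersection
cohomology. The singular elliptic genus of Borisov and Libgober
\cite{BL} refines the stringy $\chi_y$ genus. By contrast,
Theorem~\ref{thm:integrality}(iii) refines the intersection $\chi_y$
genus, though it uses the moduli stack and not only the variety $M$.
Its $q = 0$ case is due to Meinhardt--Reineke \cite{MR} and
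Manschot--Mozgovoy \cite{MM}.

\subsection{}

We give two applications. Let $e_i$ denote the dimension vector of the
simple representation at a vertex $i$.

\begin{theorem} \label{thm:acyclic}
  Let $M$ be a moduli space of representations of an acyclic quiver,
  of dimension vector $\alpha$, with no strictly semistable objects.
  Suppose $N$ divides $\chi(\alpha, -)$ but not $\alpha$, and
  specialize $y$ to a root of unity $\zeta$ of order $N$. If $\alpha
  \equiv ke_i \bmod N$ for some $k$ and $i$, then
  \[ \sE(M) = \frac{\phi(\zeta)\phi(\zeta^{-1})}{\phi(\zeta^k)\phi(\zeta^{-k})} \cdot \sE(M)\big|_{q=0}. \]
  Otherwise $\sE(M) = 0$.
\end{theorem}

\subsection{}

\begin{theorem} \label{thm:C3}
  Let $\sT$ act on $\bC^3$ with weights $t_1, t_2, t_3$, and let $y =
  (t_1t_2t_3)^{-1}$. For every $n \ge 1$, the elliptic BPS invariant
  of zero-dimensional sheaves of length $n$ is
  \[ \Omega_n = \frac{\theta(t_1t_2)\theta(t_1t_3)\theta(t_2t_3)}{\theta(t_1)\theta(t_2)\theta(t_3)}. \]
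\end{theorem}

At $q = 0$ this is equivalent to Nekrasov's formula, proved by
Okounkov \cite{Oko}, which we use. The resulting divisor sum for
$\sJ_n$ is, up to normalization, Kolo\u{g}lu's conjectural formula for
the elliptic genus of two-dimensional maximally supersymmetric
Yang--Mills theory \cite{Kol}. He defines that genus by residues
rather than by DT theory, and checks the formula for $n \le 7$.

\subsection{Notation}

We replace $\sT$ by a cover on which $y^{1/2}$ exists. Let $R
\coloneqq K_\sT(\pt)_\loc$ be the ring obtained from $K_\sT(\pt)$ by
inverting $1 - w$ for all weights $w \neq 1$, and let $R_\bQ \coloneqq
R \otimes \bQ$. The identity component of $\ker(w)$ is $\sT_w$. In a
$\lambda$-ring, $\psi_k$ are the Adams operations, $\psi_{-k}(V)
\coloneqq \psi_k(V^\vee)$, and
\[ \Sym(V) \coloneqq \sum_{k \ge 0}\Sym^k(V) = \exp \sum_{k>0} \frac{\psi_k(V)}{k}. \]

\section{Semistable invariants}
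\label{sec:setup}

\subsection{}

An {\it equivariant 3CY category} \cite[\S 1.2]{KLT} is an abelian
category whose moduli stack $\fM = \bigsqcup_\alpha \fM_\alpha$ has a
$\sT$-action and an obstruction theory governed by a bilinear class
$\cE$, with $\cE(E', E) = -y^{-1}\cE(E, E')^\vee$. For sheaves, our
sign convention is $\cE = -\Ext$. The classes $\alpha$ lie in a
lattice, $\chi \coloneqq -\rank\cE$, and moduli spaces of stable
objects have $\cT^\vir = \cE(E,E) + 1 - y^{-1}$.

A {\it framing functor} $F$ is an exact functor to vector spaces,
defined on the objects under consideration and faithful on their
endomorphisms. It gives a vector bundle of rank $F(\alpha) > 0$ on
$\fM_\alpha^\sst(\sigma)$, and a moduli space $P_\alpha^F$ of stable
Joyce--Song pairs, consisting of a semistable $E$ and a vector in
$F(E)$. We use the following two assumptions.
\begin{enumerate}[label=(\Alph*)]
\item \label{it:kunneth} For any finite collection of semistable loci,
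  there are framing functors $F_1, \ldots, F_m$ and elements $h_{ab}
  \in K_\sT(\pt)$ such that, in rational K-theory,
  \[ \cE(E, E') = \sum_{a,b} c_{ab}\, F_a(E)^\vee \otimes F_b(E'), \qquad c_{ab} \coloneqq h_{ab} - y^{-1}h_{ba}^\vee. \]
\item \label{it:proper} The $\sT_y$-fixed loci of the spaces
  $P_\alpha^F$ are proper.
\end{enumerate}
We always assume \ref{it:kunneth}, and assume \ref{it:proper} only
where stated. Each of our statements involves finitely many classes,
so we fix the $F_a$ and ignore all other classes.

\subsection{}

Let $\bD \coloneqq R_\bQ[p_k^a : 1 \le a \le m,\ 0 \neq k \in \bZ]$ be
the algebra of {\it descendents}, where $p_k^a$ stands for
$\psi_k(F_a)$ and has degree $k$. We write its elements as
$f(F_\bullet)$. Let $\bD_\bZ \subset \bD$ be the $R$-subalgebra
generated by exterior powers of the $F_a$ and $F_a^\vee$. It is a
$\lambda$-ring.

Let $\bA_\alpha$ be the module of functionals $\bD \to R_\bQ$
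supported in finitely many degrees. For $A \in \bA_\alpha$ and $B \in
\bA_\beta$, define $A * B \in \bA_{\alpha+\beta}$ by
\begin{equation} \label{eq:product}
  (A * B)(f) \coloneqq v^{\chi(\alpha,\beta)} (A \otimes B)\Big(\Sym\big((1-y)\cE(F'_\bullet, F''_\bullet)\big)\, f(F'_\bullet + F''_\bullet)\Big),
\end{equation}
where primes distinguish the two factors of $\bD \otimes \bD$. For
degree reasons, only finitely many terms contribute. Since $\cE$ is
bilinear, $\bA \coloneqq \bigoplus_\alpha \bA_\alpha$ is an
associative algebra, which we call the {\it Hall algebra}.

If $A$ and $B$ are supported in degree zero, so is their commutator,
and for $f$ of degree zero
\begin{equation} \label{eq:bracket}
  [A, B](f) = (\CT_{s=0} - \CT_{s=\infty})\, (A \otimes B)\bigg(f(F'_\bullet + sF''_\bullet)
  \prod_{L \in \cE(F'_\bullet, F''_\bullet)} v^{-1}\frac{1 - ysL}{1 - sL}\bigg).
\end{equation}
The product is over Chern roots, and $\CT$ is the constant term of the
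indicated expansion. Indeed, the expansion at $0$ is the kernel of $A
* B$, and by the symmetry of $\cE$ the expansion at $\infty$ is the
kernel of $B * A$.

\subsection{}
\label{sec:framing}

Let $F$ be a $K_\sT(\pt)$-linear combination of the $F_a$. To treat
pairs, we adjoin a class $\infty$ and a generator $F_\infty$, and add
to $\cE$ the terms
\[ F_\infty^\vee \boxtimes F - y^{-1}F^\vee \boxtimes F_\infty + (y^{-1} - 1)F_\infty^\vee \boxtimes F_\infty. \]
This defines a larger Hall algebra, which contains $\bA$ by setting
$F_\infty = 0$. In classes $\alpha + \infty$, the generator $F_\infty$
will always be a line bundle, and we regard every $f \in \bD$ as the
degree zero descendent $f(F_\infty^\vee \otimes F_\bullet)$.

Let $\partial$ be the functional of class $\infty$, supported in
degree zero, which sets $F_\infty = 1$ and $F_a = 0$. For $A \in
\bA_\alpha$ supported in degree zero and $f \in \bD$,
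\eqref{eq:product} gives
\begin{equation} \label{eq:framing-bracket}
  [A, \partial](f) = v^{F(\alpha)}A\big(\Sym((1 - y^{-1})F^\vee) f\big) - v^{-F(\alpha)}A\big(\Sym((1-y)F) f\big).
\end{equation}
If $f$ has degree zero, this equals $\qn{F(\alpha)}A(f)$.

\subsection{}

\begin{theorem}[{\cite[\S 1.3]{KLT}}] \label{thm:input}
  There are functionals $\eps_\alpha(\sigma) \in \bA_\alpha$,
  supported in degree zero and vanishing when
  $\fM^\sst_\alpha(\sigma)$ is empty, with the following properties.
  \begin{enumerate}
  \item If all semistable objects are stable, with moduli space $M$,
    then $\eps_\alpha(\sigma) = \chi(M, \Ovir \otimes -)/\qn{1}$.
  \item Given a framing functor $F$, put $Z_\beta \coloneqq
    \chi(P_\beta^F, \Ovir \otimes -)$. Summing over non-zero classes
    of a fixed slope,
    \[ \partial + \sum_\beta Z_\beta = \exp\Big(\ad \sum_\beta \eps_\beta(\sigma)\Big)\partial. \]
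  \item The $\eps_\alpha(\sigma)$ satisfy the wall-crossing formula
    \eqref{eq:wcf}.
  \end{enumerate}
\end{theorem}

Stability conditions, and changes between them, are always assumed to
satisfy the hypotheses of \cite[\S 1.3]{KLT}, except for quivers,
where we give a direct proof below. We use only the three properties
just listed. In \cite{KLT} they are stated for operators
$\mathsf{z}_\alpha(\sigma)$ on the whole K-theory of $\fM_\alpha$,
with the bracket \eqref{eq:bracket} divided by $\qn{1}$. Our
$\eps_\alpha$ is the restriction of $\mathsf{z}_\alpha/\qn{1}$ to
descendents.

For a fixed slope, let $\delta = \sum_\beta \delta_\beta \coloneqq
\exp \sum_\beta \eps_\beta$, with $\delta_0 = 1$. Property (ii) says
that $\delta * \partial = (\partial + \sum Z_\beta) * \delta$. Hence,
for $f$ of degree zero,
\begin{equation} \label{eq:recursion}
  \qn{F(\alpha)}\, \delta_\alpha(f) = \sum_{\beta \neq 0} (Z_\beta * \delta_{\alpha-\beta})(f).
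\end{equation}

\subsection{}

\begin{definition}
  Writing $\cE$ for $\cE(F_\bullet, F_\bullet)$, let
  \begin{equation} \label{eq:G}
    G \coloneqq \frac{1}{\Phi(\cE)\Phi(\cE^\vee)}
    = \exp \sum_{k>0} \frac{q^k(1 - y^k)}{k(1 - q^k)} \sum_{a,b} \psi_k(c_{ab})\, p_{-k}^a p_k^b.
  \end{equation}
  Put $\Ell(A) \coloneqq A(G)$ for $A \in \bA$, and
  $\sJ_\alpha(\sigma) \coloneqq \Ell(\eps_\alpha(\sigma))$.
\end{definition}

By the first expression for $G$, this does not depend on the choice of
the $F_a$. By Theorem~\ref{thm:input}(i) and $\cT^\vir = \cE + 1 -
y^{-1}$, it equals $\sE(M)/\theta(y)$ in the stable case.

\subsection{}
\label{sec:quivers}

Consider a quiver with a $\sT$-weight $t_e$ on each arrow. We require
that some cocharacter be positive on the weight of every oriented
cycle. In terms of tautological bundles, set
\[ \cH(V, V') \coloneqq \sum_{e\colon i \to j} t_e V_i^\vee \otimes V_j' - \sum_i V_i^\vee \otimes V_i', \qquad
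   \cE(V, V') \coloneqq \cH(V, V') - y^{-1}\cH(V', V)^\vee. \]
Stability conditions are slope functions. Framing functors are sums
$\sum n_i V_i$ with all $n_i > 0$, and we take the $F_a$ to be a basis
of $\bigoplus \bZ V_i$ of this form. Then \ref{it:kunneth} holds.

Moduli spaces $X$ without strictly semistable objects, including
spaces of pairs, are smooth with projective $\sT$-fixed loci, and
$\Ovir_X = v^{\dim X} \Sym(-y^{-1}\cT_X^\vee)$. Suppose $W$ is a
potential whose cycles all have weight $y^{-1}$. Then $dW$ is an
invariant section of $y^{-1}\cT_X^\vee$, and its Koszul complex
identifies $\Ovir_X$ with the pushforward of $\Ovir$ from the critical
locus. So the potential changes no invariant, but it allows properness
conditions such as \ref{it:proper} to be checked on critical loci.

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:input} for quivers.]
  We adapt \cite{KM}. First let $y$ be an independent variable. The
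  stack $\fM_\alpha$ is smooth with tangent complex $\cH = \cH(V,V)$.
  Define
  \[ \delta_\alpha(\sigma)(f) \coloneqq \chi\big(\fM_\alpha^\sst(\sigma),\, v^{\rank\cH}\Sym(-y^{-1}\cH^\vee) \otimes f\big), \]
  and define $\delta_\alpha(0)$ likewise using all of $\fM_\alpha$.
  These are Laurent series in $y^{-1/2}$ with coefficients in the
  completion of $K_\sT(\pt)$ along our cocharacter. They are supported
  in degree zero, because of the scalar automorphisms.

  Apply non-abelian localization \cite[\S 1]{TW} to the
  Harder--Narasimhan stratification. It writes $\chi(\fM_\alpha,
  \mathcal{G})$ as a sum over types $\sigma(\alpha_1) > \cdots >
  \sigma(\alpha_n)$ of
  \[ \chi\Big(\prod_i \fM^\sst_{\alpha_i}(\sigma),\ \mathcal{G} \otimes \prod_{i<j} (-1)^{r_{ij}} \det(\cH_{ij}) \Sym(\cH_{ij} + \cH_{ji}^\vee)\Big), \]
  where $\cH_{ij} \coloneqq \cH(E_i, E_j)$ has rank $r_{ij}$. For $i <
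  j$ there are no non-zero maps $E_i \to E_j$. So $\cH_{ij}$ is a
  vector bundle, and
  \[ (-1)^{r_{ij}}\det(\cH_{ij})\Sym(-y^{-1}\cH_{ij}^\vee) = v^{-2r_{ij}}\Sym(-y\cH_{ij}). \]
  For our integrand, the total factor attached to $i < j$ is therefore
  $v^{r_{ji} - r_{ij}}\Sym((1-y)\cE(E_i, E_j))$. This is the kernel in
  \eqref{eq:product}, so
  \begin{equation} \label{eq:HN}
    \delta_\alpha(0) = \sum_{\sigma(\alpha_1) > \cdots > \sigma(\alpha_n)} \delta_{\alpha_1}(\sigma) * \cdots * \delta_{\alpha_n}(\sigma).
  \end{equation}

  Define $\eps \coloneqq \log\delta$, slope by slope. Property (iii)
  is a formal consequence of \eqref{eq:HN} \cite[\S 5]{Joy}. In (i),
  $\eps_\alpha = \delta_\alpha$ and $\cH = \cT_M - 1$, and the term
  $-1$ contributes $v^{-1}/(1 - y^{-1}) = 1/\qn{1}$.

  For (ii), add a vertex $\infty$ with $n_i$ arrows to each vertex
  $i$, and consider the stack of all pairs whose underlying object is
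  semistable of the given slope. Apply the same calculation to its two
  stratifications in which $\infty$ has slightly smaller and slightly
  larger slope. Up to the common factor $1/\qn{1}$, the results are
  $\delta * \partial$ and $(\partial + \sum Z_\beta) * \delta$.

  Finally, \eqref{eq:recursion} shows that each $\delta_\alpha(f)$ is
  a rational function, whose denominator is a product of factors $1 -
  y^n$ and $1 - w$ for non-trivial $\sT$-weights $w$. So $y$ can be
  specialized to any non-trivial weight.
\end{proof}

\subsection{}

Vafa--Witten theory of a surface $S$ concerns compactly supported
sheaves on $\pi\colon \tot(\cK_S) \to S$. Let $S$ be rational or
Enriques. Gieseker stability in positive rank is treated in \cite[\S
7]{KLT}. The properness needed there does not depend on the framing
functor, since the auxiliary framed spaces are projective over the
coarse moduli space.

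To check \ref{it:kunneth}, write the class of the diagonal of $S$, in
rational K-theory, as $\sum_a L_a \boxtimes L_a'$ with $L_a$ vector
bundles and $L_a'$ integral classes. For rational $S$ this comes from
a full exceptional collection of line bundles. For Enriques $S$ it
follows from \cite{BKL} and unimodularity of the Euler form. After
twisting the $L_a$ by an ample line bundle, $F_a(E) \coloneqq
H^0(\pi_*E \otimes L_a)$ are framing functors, and $\pi_*E = \sum
F_a(E) \otimes L_a'$ in families. By \cite[Proposition 2.14]{TT},
\ref{it:kunneth} holds with $h_{ab} = -\Ext_S(L_a', L_b')$.

For rational $S$ the Hitchin base is a point, so the moduli spaces are
proper and \ref{it:proper} holds. For Enriques $S$ we have $\chi = 0$.

\section{Elliptic genus as a trace}
\label{sec:fock}

\subsection{}

Let $\bF = \bigoplus_{d \ge 0} \bF_d$ be the $m$-th tensor power of
the ring of symmetric functions over $R$, i.e. the free $\lambda$-ring
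on generators $U_1, \ldots, U_m$ of degree one. Each $\bF_d$ is a free
$R$-module of finite rank. Define a vertex operator $\Gamma =
\Gamma(F_\bullet)$ by
\[ (\Gamma g)(U_b) \coloneqq \Sym\Big(\sum_b U_b F_b\Big) \cdot g\Big(U_b + (1-y)\sum_a c_{ab}F_a^\vee\Big). \]
Its matrix coefficients from $\bF_d$ to $\bF_{d'}$ are elements of
$\bD_\bZ$ of degree $d' - d$. If $A$ is supported in degree zero, then
applying $A$ to these coefficients gives an operator $\widehat A$ on
$\bF \otimes \bQ$ which preserves the grading.

\subsection{}

\begin{proposition} \label{prop:fock}
  For $A \in \bA_\alpha$ and $B \in \bA_\beta$ supported in degree
  zero,
  \[ \widehat{A * B} = v^{\chi(\alpha,\beta)}\widehat A\,\widehat B, \qquad
     \Ell(A) = \phi(1)^m \sum_{d \ge 0} q^d \tr\big(\widehat A \,\big|\, \bF_d\big). \]
\end{proposition}

\begin{proof}
  The substitution in $\Gamma(F'_\bullet)$ multiplies $\Sym(\sum
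  U_bF_b'')$ by $\Sym((1-y)\cE(F'_\bullet, F''_\bullet))$. So
  \[ \Gamma(F'_\bullet)\Gamma(F''_\bullet) = \Sym\big((1-y)\cE(F'_\bullet, F''_\bullet)\big)\, \Gamma(F'_\bullet + F''_\bullet), \]
  and applying $A \otimes B$ gives the first formula.

  Next, $\bF \otimes \bQ$ is the polynomial ring in the variables $u =
  \psi_k(U_b)$, of degree $k$. The operator $\Gamma$ is the tensor
  product, over these variables, of $e^{\lambda u}e^{\mu\, d/du}$ with
  \[ \lambda = p_k^b/k, \qquad \mu = (1 - y^k)\sum_a \psi_k(c_{ab})\,p^a_{-k}. \]
  The graded trace of one factor is
  \[ \sum_{n \ge 0} q^{kn}\sum_{j=0}^n \binom{n}{j}\frac{(\lambda\mu)^j}{j!} = \frac{1}{1 - q^k}\exp\left(\frac{q^k\lambda\mu}{1 - q^k}\right). \]
  The product over $k$ and $b$ is $\phi(1)^{-m}G$. Now apply $A$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:wall-crossing}(i) and (ii).]
  Let $J_\alpha^{(d)}(\sigma)$ be the matrix of
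  $\widehat\eps_\alpha(\sigma)$ on $\bF_d$. By
  Proposition~\ref{prop:fock}, $A \mapsto \widehat Ax^\alpha$ is a
  homomorphism, so (i) follows from Theorem~\ref{thm:input}(iii).
  Since $\tr \widehat A\widehat B = \tr \widehat B\widehat A$, we also
  have
  \begin{equation} \label{eq:cyclicity}
    \Ell([A, B]) = \qn{\chi(\alpha,\beta)}\, v^{-\chi(\alpha,\beta)}\Ell(A * B).
  \end{equation}
  In a term of \eqref{eq:wcf} with $n \ge 2$, the outermost bracket
  has Euler form $\chi(\alpha - \alpha_n, \alpha_n) = \chi(\alpha,
  \alpha_n)$. Under the hypothesis of (ii), $\Ell$ therefore kills
  every such term.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:integrality}(i).]
  Call a functional {\it integral} if it sends $\bD_\bZ$ into $R$. The
  kernel in \eqref{eq:product} has its terms in $\bD_\bZ \otimes
  \bD_\bZ$, so products of integral functionals are integral.

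  Each $Z_\beta$ is integral. Indeed, by \ref{it:kunneth} the virtual
  tangent bundle of $P_\beta^F$ has the form $\cH - y^{-1}\cH^\vee$
  for an integral class $\cH$. So in Euler characteristics
  $\cK_\vir^{1/2}$ may be replaced by the line bundle
  $y^{-\rank\cH/2}\det\cH^\vee$, and Euler characteristics of coherent
  sheaves lie in $R$ by localization. Since $\qn{F(\beta)}$ is a unit
  of $R$, the recursion \eqref{eq:recursion} shows that each
  $\delta_\beta$ is integral.

  As $\sigma$ is generic, the variables $x^\beta$ of slope
  $\sigma(\alpha)$ commute. Hence
  \[ D_d \coloneqq \det\Big(\sum_\beta \widehat\delta_\beta\, x^\beta \,\Big|\, \bF_d\Big) \]
  is a power series in $x$ with coefficients in $R$ and constant term
  $1$. By Proposition~\ref{prop:fock}, the matrix inside is $\exp\sum
  \widehat\eps_\beta x^\beta$, and so
  \[ \sum_\beta \sJ_\beta\, x^\beta = \phi(1)^m\sum_{d \ge 0} q^d \log D_d. \]
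  Put $\psi_k(x^\beta) = x^{k\beta}$. Since $\psi_k$ fixes $q$,
  M\"obius inversion of \eqref{eq:multiple-cover} gives
  \[ \sum_\beta \frac{\Omega_\beta}{\theta(y)}x^\beta = \phi(1)^m\sum_{d \ge 0} q^d \sum_{k > 0}\frac{\mu(k)}{k}\psi_k(\log D_d). \]
  The inner sum is the plethystic logarithm of $D_d$. The ring $R$ is
  torsion-free and $\psi_p(r) \equiv r^p \bmod p$ for all primes $p$,
  so $R$ is a $\lambda$-ring. The plethystic logarithm therefore has
  coefficients in $R$.
\end{proof}

\section{Roots of unity}
\label{sec:roots}

\subsection{}
\label{sec:regular}

Fix a prime divisor $H \subset \sT$. A function is {\it regular} if it
has no pole along $H$, and a $q$-series is regular if its coefficients
are. A functional is regular if its value on every monomial in the
$p_k^a$ is regular. Regular functionals form a subalgebra of $\bA$.
For $g \in \bD$, put $(gA)(f) \coloneqq A(gf)$. By \eqref{eq:product},
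each $p_k^a$ acts on $\bA$ as a derivation.

We use the following pole cancellation principle \cite[Proposition
3.2]{Arb}, \cite[Lemma 2.9]{Liu}. Suppose the weight $w \neq 1$ is
constant on $H$. If the support of a coherent sheaf has proper
$\sT_w$-fixed locus, then its Euler characteristic is regular.

\subsection{}

\begin{lemma} \label{lem:framing-regular}
  Let $A \in \bA_\alpha$ be supported in degree zero, and let $F$ and
  $\partial$ be as in \S\ref{sec:framing}. If $[A, \partial]$ is
  regular, then so are $(1 - y^{F(\alpha)})A$ and $(1 -
  y^k)\psi_k(F)A$ for all $k \neq 0$.
\end{lemma}

\begin{proof}
  Apply \eqref{eq:framing-bracket} to $f$ of degree $0$, $-k$ and $k$,
  for $k > 0$. This shows that
  \[ \qn{F(\alpha)}A, \qquad \Sym^k((1-y)F)A, \qquad \Sym^k((1 - y^{-1})F^\vee)A \]
  are regular. By Newton's identities, $\psi_k(V)$ is a polynomial in
  the $\Sym^j(V)$, $j > 0$, without constant term.
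\end{proof}

\subsection{}

For the rest of this section, assume \ref{it:proper}, and let $y$
restrict on $H$ to a root of unity of order $N$. Then $\varpi
\coloneqq 1 - y^N$ is a local equation for $H$. Say that $\alpha$ is
{\it $N$-divisible} if $N$ divides every $F_a(\alpha)$. By
\ref{it:kunneth}, this implies that $N$ divides $\chi(\alpha, -)$.

Let $\fg_\alpha \subset \bA_\alpha$ consist of those $A$, supported in
degree zero, such that:
\begin{itemize}
\item $\varpi A$ is regular;
\item $p_k^aA$ is regular whenever $N \nmid k$;
\item $A$ is regular if $\alpha$ is not $N$-divisible.
\end{itemize}
For such $A$, the functionals
\begin{equation} \label{eq:regular-multiples}
  (1 - y^k)p_k^aA \quad\text{and}\quad \qn{\chi(\alpha,\beta)}A
\end{equation}
are regular for all $k$, $a$ and $\beta$.

\begin{lemma} \label{lem:lie}
  Let $A \in \fg_\alpha$ and $B \in \bA_\beta$.
  \begin{enumerate}
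  \item If $B$ is regular, so is $[A, B]$.
  \item If $B \in \fg_\beta$, then $[A, B] \in \fg_{\alpha+\beta}$.
  \item $\Ell(A) - A(1)$ is regular.
  \item If $B \in \fg_\beta$, then $v^{-\chi(\alpha,\beta)}\Ell(A * B)
    - \Ell(A)\Ell(B)$ is regular.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Each non-constant term of the kernel in \eqref{eq:product} is a
  multiple of some $(1 - y^k)p^a_{-k} \otimes p_k^b$. So, modulo
  regular functions,
  \[ [A, B](f) \equiv \qn{\chi(\alpha,\beta)}\,(A \otimes B)\big(f(F'_\bullet + F''_\bullet)\big). \]
  This is regular by \eqref{eq:regular-multiples}.

  (ii) By (i), we may assume that neither $A$ nor $B$ is regular. Then
  $\alpha + \beta$ is $N$-divisible. Again by (i), $\varpi[A, B] = [A,
  \varpi B]$ is regular, and so is $p_k^a[A, B] = [p_k^aA, B] + [A,
  p_k^aB]$ for $N \nmid k$.

  (iii) By \eqref{eq:G}, each term of $G - 1$ is a multiple of some
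  $(1 - y^k)p_k^a$.

  (iv) We have $v^{-\chi(\alpha,\beta)}\Ell(A * B) = (A \otimes
  B)\big((G \otimes G)e^I\big)$, where
  \[ I \coloneqq \sum_{k>0}\frac{1 - y^k}{k(1 - q^k)}\sum_{a,b}\psi_k(c_{ab})\big(p^a_{-k} \otimes p^b_k + q^k p_k^b \otimes p_{-k}^a\big). \]
  Expand the exponential. Its constant term gives $\Ell(A)\Ell(B)$.
  Its linear term gives zero, for degree reasons. Every other term is
  a multiple of some $(1 - y^k)p_k^a \otimes (1 - y^l)p_l^b$, and
  gives a regular contribution by \eqref{eq:regular-multiples}.
\end{proof}

\subsection{}

\begin{proposition} \label{prop:poles}
  We have $\eps_\alpha(\sigma) \in \fg_\alpha$. In particular,
  $\sJ_\alpha(\sigma)$ has at most a simple pole along $H$, its polar
  part is independent of $q$, and it is regular unless $\alpha$ is
  $N$-divisible.
\end{proposition}

\begin{proof}
  We use induction on $F_1(\alpha)$. Take $F = F_a$ in
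  Theorem~\ref{thm:input}(ii). It writes $Z_\alpha - [\eps_\alpha,
  \partial]$ as a combination of iterated brackets of $\partial$ with
  elements $\eps_\beta$ of smaller class. These brackets are regular,
  by Lemma~\ref{lem:lie}(i) for the larger Hall algebra of
  \S\ref{sec:framing}. Also $Z_\alpha$ is regular, by \ref{it:proper}
  and pole cancellation. So $[\eps_\alpha, \partial]$ is regular.
  Since $F_a(\alpha) > 0$, Lemma~\ref{lem:framing-regular} for all $a$
  gives $\eps_\alpha \in \fg_\alpha$. The statement about the polar
  part is Lemma~\ref{lem:lie}(iii).
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:wall-crossing}(iii).]
  We compare \eqref{eq:wcf} and \eqref{eq:scalar-wcf} term by term.
  Fix $\alpha_1, \ldots, \alpha_n$, and put $\beta_j \coloneqq
  \alpha_1 + \cdots + \alpha_j$ and $\chi_j \coloneqq
  \chi(\beta_{j-1}, \alpha_j) = \chi(\beta_j, \alpha_j)$. Let
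  \[ B_j \coloneqq [\cdots[\eps_{\alpha_1}, \eps_{\alpha_2}], \ldots, \eps_{\alpha_j}], \qquad
     \Delta_j \coloneqq \Ell(B_j) - \prod_{i=2}^j\qn{\chi_i}\prod_{i=1}^j\sJ_{\alpha_i}. \]
  By Proposition~\ref{prop:poles} and Lemma~\ref{lem:lie}(ii), $B_j
  \in \fg_{\beta_j}$. By \eqref{eq:cyclicity} and
  Lemma~\ref{lem:lie}(iv),
  \[ \Delta_1 = 0, \qquad \Delta_j = \qn{\chi_j}\sJ_{\alpha_j}\Delta_{j-1} + \qn{\chi_j}r_j \]
  with $r_j$ regular. Since $\qn{\chi_j}\sJ_{\alpha_j}$ is regular by
  \eqref{eq:regular-multiples}, every $\Delta_j$ is regular.

  We claim that $\Delta_j$ vanishes along $H$ if $N$ divides
  $\chi(\beta_j, \alpha_i)$ for all $i \le j$. In that case
  $\qn{\chi_j}$ vanishes along $H$, so the claim is clear when
  $\sJ_{\alpha_j}$ is regular. Otherwise $\alpha_j$ is $N$-divisible.
  Then the hypothesis also holds for $j - 1$, so $\Delta_{j-1}$
  vanishes along $H$ by induction, and hence so does $\Delta_j$. The
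  case $j = n$ proves the theorem.
\end{proof}

\subsection{}

For most classes, the wall-crossing formula is linear in the elliptic
invariants.

\begin{corollary} \label{cor:linear}
  In Theorem~\ref{thm:wall-crossing}(iii), suppose $\alpha$ is not
  $N$-divisible. Then each term of the sum in \eqref{eq:scalar-wcf} is
  regular. It vanishes along $H$ unless exactly one $\alpha_j$ is not
  $N$-divisible, in which case it restricts to
  $\sJ_{\alpha_j}(\sigma)$ times a factor independent of $q$.
\end{corollary}

\begin{proof}
  Suppose $r \ge 1$ of the $\alpha_j$ are not $N$-divisible. Then
  $\prod\sJ_{\alpha_j}$ has a pole of order at most $n - r$. The
  factor $\qn{\chi_j}$ vanishes along $H$ if $\alpha_j$ is
  $N$-divisible, or is the first class which is not. These are $n - r
  + 1$ indices, one of which is $j = 1$, so they give $n - r$ zeros.
  If $r \ge 2$, the last class $\alpha_j$ which is not $N$-divisible
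  gives one more zero, since $\chi_j \equiv \chi(\alpha, \alpha_j)
  \equiv 0 \bmod N$. If $r = 1$, the $N$-divisible classes contribute
  only through their polar parts.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:integrality}(ii) and (iii).]
  By Proposition~\ref{prop:poles}, $\sJ_\beta - \sJ_\beta|_{q=0}$ has
  no poles where $y$ is a root of unity. The operations $\psi_k$
  preserve this property. By M\"obius inversion, it also holds for
  $\Omega_\alpha/\theta(y) - \Omega_\alpha|_{q=0}/\qn{1}$. This proves
  (ii).

  In (iii), the stacks of semistable objects are smooth, and the
  spaces $P = P_\beta^F$ are smooth and projective. (For del Pezzo
  $S$, semistable sheaves on $\tot(\cK_S)$ are pushed forward from
  $S$.) By \eqref{eq:recursion}, $\Omega_\alpha$ can have poles only
  where $y$ is a root of unity. Moreover
  \[ Z_\beta(1) = v^{-\dim P}\sum_{i,j}(-1)^{i+j}h^{i,j}(P)\,y^i. \]
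  Evaluation at $f = 1$ is a homomorphism from the degree zero part of
  $\bA$ to the quantum torus, by the $d = 0$ case of
  Proposition~\ref{prop:fock}. So at $f = 1$, \eqref{eq:recursion}
  becomes the usual recursion between the virtual motives of $P_\beta^F$
  and $\fM_\beta^\sst$, under the $\chi_y$ specialization
  $\mathbb{L}^{1/2} \mapsto v$. Thus $\delta_\beta(1)$ is the
  specialized virtual motive of $\fM^\sst_\beta$, and
  $\Omega_\alpha|_{q=0}$ is the specialized motivic DT invariant.

  By the main theorems of \cite{MR, MM}, this invariant is the stated
  intersection cohomology polynomial if stable objects exist, and is
  zero otherwise. By (ii), $\Omega_\alpha$ has no poles at all. By (i)
  and Gauss's lemma, its coefficients lie in $K_\sT(\pt)$.
\end{proof}

\section{Modularity}
\label{sec:modularity}

\subsection{}

In this section the quiver is symmetric. Write $q = e^{2\pi i\tau}$,
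and write weights as $w = e^{2\pi i\omega(\xi)}$ for $\xi \in
\Lie\sT$. In particular $y = e^{2\pi iz}$ and $t_e = e^{2\pi
i\omega_e}$. Let $Q$ be a quadratic form on $\Lie\sT$. A {\it
meromorphic Jacobi form} of weight $k$ and index $Q$ means a
meromorphic function of $\xi$ and $|q| < 1$ such that:
\begin{itemize}
\item its poles lie on the hypersurfaces $\omega(\xi) \in \bZ +
  \bZ\tau$, for finitely many weights $\omega \neq 0$;
\item it is periodic in $\xi$ under $\cochar\sT$;
\item for $\gamma \in \SL_2(\bZ)$ and $\lambda \coloneqq
  \gamma_{21}\tau + \gamma_{22}$, the substitution $(\xi, \tau)
  \mapsto (\xi/\lambda, \gamma\tau)$ multiplies it by
  $\lambda^ke^{2\pi i\gamma_{21}Q(\xi)/\lambda}$.
\end{itemize}
The last two conditions imply the usual quasi-periodicity under
$\tau\cochar\sT$. For example, $\theta(y)$ has weight $-1$ and index
$z^2/2$. We will show that $\sJ_\alpha$ has weight $1$ and index
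\begin{equation} \label{eq:index}
  Q_\alpha \coloneqq z\sum_{e\colon i \to j}\alpha_i\alpha_j\omega_e + \frac{z^2}{2}\Big(\sum_{e\colon i \to j}\alpha_i\alpha_j - \sum_i\alpha_i^2\Big),
\end{equation}
where $\alpha_i$ now denote the entries of the dimension vector
$\alpha$.

\subsection{}

Normalize equivariant Chern roots $\ell$ so that the Chern character
is $\sum e^{2\pi i\ell}$. Let $e(V) \coloneqq \prod\ell$ and
$\sA_\tau(V) \coloneqq \prod \ell/\theta(e^{2\pi i\ell})$, and let
$\sA(V)$ be the value of $\sA_\tau(V)$ at $q = 0$.

\begin{definition}
  A {\it cycle} of class $\alpha$ is a functional, supported in degree
  zero and with values in meromorphic functions of $\xi$, of the form
  \begin{equation} \label{eq:cycle}
    f \mapsto \rho(\xi)\int_\eta \ch f(F_\bullet)\cdot\sA(\cE(F_\bullet, F_\bullet)).
  \end{equation}
  Here $\eta \in H_{2j}(X, \bC)$ for a smooth projective variety $X$,
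  the classes $F_a \in K(X) \otimes K_\sT(\pt)$ have ranks
  $F_a(\alpha)$, and $\rho$ is a homogeneous rational function of
  degree $j - 1$ whose denominator is a product of non-zero weights.
  Cycles of class $\alpha + \infty$ are defined in the same way, with
  $F_\infty = 1$ and the enlarged $\cE$ of \S\ref{sec:framing}.
\end{definition}

\begin{proposition} \label{prop:cycles}
  Each $\eps_\alpha$ is a finite sum of cycles.
\end{proposition}

\begin{proof}
  {\it Step 1: pairs.} Let $P = P_\beta^F$, and let $\cN$ be the
  normal bundle of $P^\sT$. By localization and Riemann--Roch, up to a
  constant on each component,
  \[ Z_\beta(f) = \int_{P^\sT}\ch f\cdot\sA(\cT_P^\vir)\,\frac{e(y^{-1}\cT_P^\vee)}{e(\cN)}. \]
  The last factor is homogeneous of total degree $\dim P^\sT$. The
  enlarged $\cE$ is $\cT_P^\vir + y^{-1} - 1$, and $\sA(y^{-1} - 1) =
  -2\pi iz/\qn{1}$. So $Z_\beta/\qn{1}$ is a sum of cycles, and
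  likewise $\partial/\qn{1}$ is a cycle.

  {\it Step 2: brackets.} We show that the bracket of two cycles, on
  $X'$ and $X''$, is a sum of cycles. In \eqref{eq:bracket}, put $s =
  e^{2\pi iu}$ and
  \[ \cN(u) \coloneqq s\,\cE(F'_\bullet, F''_\bullet) + s^{-1}\cE(F''_\bullet, F'_\bullet). \]
  The product there equals $\sA(\cN(u))/e(\cN(u))$. By the residue
  theorem, with $F_\bullet = F'_\bullet + sF''_\bullet$, the bracket
  sends $f$ to
  \[ -2\pi i\,\rho'\rho''\sum_\omega\Res_{u=-\omega}\int_{\eta' \times \eta''}\frac{\ch f(F_\bullet)\cdot\sA(\cE(F_\bullet, F_\bullet))}{e(\cN(u))}\,du, \]
  where $\omega$ runs over the weights of $\cE(F'_\bullet,
  F''_\bullet)$. For generic $\xi$, the numerator is holomorphic at $u
  = -\omega$. Since $\cN(u)$ has rank zero, the coefficient of $(u +
  \omega)^{-r-1}$ in $1/e(\cN(u))$ is homogeneous of total degree $r +
  1$, and it vanishes for $r \gg 0$. Taking the coefficient of $(u +
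  \omega)^r$ in the numerator amounts to setting $s = w^{-1}\cO(1)$
  and integrating over $\bP^r$. The result is a sum of cycles on the
  spaces $X' \times X'' \times \bP^r$. In the framed case, we twist by
  a line bundle to restore $F_\infty = 1$.

  {\it Step 3: removing the framing.} By Theorem~\ref{thm:input}(ii)
  and induction on $\alpha$, the functional $C \coloneqq [\eps_\alpha,
  \partial]/\qn{1}$ is a sum of cycles. Let $n \coloneqq F(\alpha)$.
  Equation \eqref{eq:framing-bracket} reads $\qn{1}C(f) =
  \eps_\alpha(Sf)$ for a linear operator $S$ from $\bD$ to its degree
  zero part, and $Sf = \qn{n}f$ if $f$ has degree zero. Hence
  \begin{equation} \label{eq:projector}
    \qn{n}\,C(f) = C(Sf) \quad\text{for all } f \in \bD.
  \end{equation}
  As in Step 2, now with $\cN(u) \coloneqq sF - y^{-1}s^{-1}F^\vee$,
  on each cycle we have
  \[ \ch(Sf)(F_\bullet) = 2\pi i\sum_\omega\Res_{u=-\omega}\ch f(sF_\bullet)\,\frac{\sA(\cN(u))}{e(\cN(u))}\,du. \]
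  So both sides of \eqref{eq:projector} depend only on the Chern
  character of $f$ on finitely many tuples $(X, F_\bullet)$.

  Fix a generic $\xi$. There is a complex polynomial $g$ in the
  $p_k^a$ with $\ch g = \sA(F - y^{-1}F^\vee)^{-1}$ on all these
  tuples. Indeed, the logarithm of this class is a sum, over Chern
  roots of $F$, of a function of which only finitely many jets matter.
  These jets can be matched by a Laurent polynomial in $e^{2\pi
  i\ell}$. The resulting class satisfies a polynomial equation, so its
  exponential is a polynomial in it.

  The residues of $1/e(\cN(u)) = (-1)^n\prod_\ell(1 + z/(u + \ell))$
  sum to $(-1)^nnz$. So, for $f$ of degree zero, \eqref{eq:projector}
  applied to $fg$ gives
  \[ C(fg) = 2\pi i(-1)^nnz\,\frac{C(f)}{\qn{n}} = (-1)^{n-1}n\,\sA(y^{-1} - 1)\,\eps_\alpha(f). \]
  On the left, $g$ cancels the framing terms in $\sA(\cE)$ other than
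  $\sA(y^{-1} - 1)$. Therefore $(-1)^{n-1}n\,\eps_\alpha$ is the sum
  of the cycles of $C$ with their framing forgotten.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:modularity}.]
  Since $\ch G\cdot\sA(\cE) = \sA_\tau(\cE)$,
  Proposition~\ref{prop:cycles} writes $\sJ_\alpha$ as a finite sum of
  terms $\rho\int_\eta\sA_\tau(\cE)$. This sum is meromorphic with
  poles of the required form. It is periodic because its
  $q$-coefficients are functions on $\sT$.

  Because the quiver is symmetric, the Chern classes of the $V_i$
  cancel in $c_1(\cH)$, leaving $\sum_e\alpha_i\alpha_j\omega_e$. So
  the signed sum of squares of the Chern roots of $\cE = \cH -
  y^{-1}\cH^\vee$ is
  \[ -2zc_1(\cH) - z^2\rank\cH = -2Q_\alpha. \]
  The substitution $(\ell, \tau) \mapsto (\ell/\lambda, \gamma\tau)$
  multiplies $\ell/\theta(e^{2\pi i\ell})$ by $e^{-\pi
  i\gamma_{21}\ell^2/\lambda}$. Applied to all Chern roots, it
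  therefore multiplies $\sA_\tau(\cE)$ by $e^{2\pi
  i\gamma_{21}Q_\alpha/\lambda}$. If only $\xi$ is rescaled, and not
  the nilpotent parts of the roots, the integral over $\eta$ gains a
  further factor $\lambda^j$. Meanwhile $\rho$ gains $\lambda^{1-j}$.
  Thus $\sJ_\alpha$ has weight $1$ and index $Q_\alpha$.

  Finally, $Q_{\alpha/k}(k\xi) = Q_\alpha(\xi)$, so every
  $\psi_k\sJ_{\alpha/k}$ has this same weight and index. Hence
  $\Omega_\alpha$ has weight $0$ and index $Q_\alpha + z^2/2$.
\end{proof}

\subsection{}

The next argument is familiar from rigidity theorems \cite{BT, KLiu}.

\begin{lemma} \label{lem:holomorphic}
  A meromorphic Jacobi form whose $q$-coefficients are Laurent
  polynomials on $\sT$ is holomorphic.
\end{lemma}

\begin{proof}
  Suppose there is a pole along $\omega(\xi) = a + b\tau$. Acting by
  $\SL_2(\bZ)$, we may assume $b = 0$. Near a general point of this
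  hyperplane, the leading Laurent coefficient is holomorphic in $q$
  near $0$ and is not identically zero. So some $q$-coefficient has a
  pole.
\end{proof}

\section{Example: acyclic quivers}

\subsection{}

\begin{lemma} \label{lem:point}
  For the quiver with one vertex and no arrows, $\sJ_k =
  1/(k\,\theta(y^k))$.
\end{lemma}

\begin{proof}
  By Theorems~\ref{thm:integrality}(iii) and \ref{thm:modularity} and
  Lemma~\ref{lem:holomorphic}, $\Omega_k$ is a holomorphic Jacobi form
  of index $(1 - k^2)z^2/2$. For $k > 1$ it is a section of a line
  bundle of negative degree on an elliptic curve, so it vanishes. Also
  $\Omega_1 = 1$.
\end{proof}

This example shows that $\psi_k$ must fix $q$ in
\eqref{eq:multiple-cover}. If it sent $q$ to $q^k$, the coefficient of
$q$ in $\Omega_2/\theta(y)$ would be $(y^{-1} - y)/2$, which is not
integral.

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}.]
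  Choose $\sigma$ so that the vertices have distinct slopes, which
  increase along arrows. Then $\sigma$-semistable representations are
  supported at a single vertex. By Lemma~\ref{lem:point},
  \[ \sJ_{le_i}(\sigma) = u_l\cdot\sJ_{le_i}(\sigma)\big|_{q=0}, \qquad u_l \coloneqq \frac{\phi(1)^2}{\phi(y^l)\phi(y^{-l})}. \]
  Apply Theorem~\ref{thm:wall-crossing}(iii) and
  Corollary~\ref{cor:linear}, with $\sigma'$ the stability condition
  defining $M$. At $y = \zeta$, they express $\sE(M)/\theta(y)$ as a
  linear combination of the $\sJ_{le_i}(\sigma)$ with $le_i \equiv
  \alpha \bmod N$, with coefficients independent of $q$. If there is
  no such class, then $\sE(M) = 0$. Otherwise all these classes have
  $u_l = u_k$ at $y = \zeta$. Since $\theta(y) = \qn{1}/u_1$, the
  ratio of $\sE(M)$ to $u_k/u_1$ is independent of $q$.
\end{proof}

\subsection{}

\begin{remark} \label{rem:grassmannian}
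  Take the Kronecker quiver with four arrows and $\alpha = (1,2)$. The
  Euler form is even. The moduli space is empty on one side of the
  wall and is $\Gr(2,4)$ on the other, and $\sE(\Gr(2,4)) = 2$ at $y =
  -1$. In \eqref{eq:scalar-wcf}, this jump comes from the term
  $\qn{8}\sJ_{(1,0)}\sJ_{(0,2)}$.

  The same Grassmannian parameterizes extensions of $\cO^{\oplus 2}$
  by $\cO(1,-3)$ on $\bP^1 \times \bP^1$. So the spin cases of
  \cite[Theorems 1.12 and 1.15]{Liu} need the correction terms of
  \eqref{eq:scalar-wcf} when the wall is not simple. The argument
  given there passes through flag bundles, whose fibers have vanishing
  genus at $y = -1$.
\end{remark}

\section{Example: points on \texorpdfstring{$\bC^3$}{C3}}

\subsection{}

Zero-dimensional sheaves on $\bC^3$ are the representations of the
quiver with three loops $X_1, X_2, X_3$, of weights $t_1, t_2, t_3$,
and potential $\tr X_1[X_2, X_3]$. Here $m = 1$, $F_1 = V$ and
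\[ c_{11} = -(1 - t_1)(1 - t_2)(1 - t_3). \]
Since $z = -\omega_1 - \omega_2 - \omega_3$, the index
\eqref{eq:index} is zero for every $n$. In the space of pairs for $F =
V$, the critical locus of the potential is $\Hilb^n(\bC^3)$.

\subsection{}

\begin{lemma} \label{lem:C3-poles}
  The coefficients of $\sJ_n - \sJ_n|_{q=0}$ are Laurent polynomials.
\end{lemma}

\begin{proof}
  Let $H$ be a prime divisor on which a weight $w \neq 1$ is constant.
  First suppose that no $t_i$ is constant on $H$. Then $\sT_w$ fixes
  only the origin of $\bC^3$, so the $Z_n$ are regular by pole
  cancellation. If $y$ is not a root of unity on $H$, then $\eps_n$ is
  regular by \eqref{eq:recursion}. If it is, then
  Proposition~\ref{prop:poles} applies.

  By symmetry, it remains to treat the case where $t_1$ is constant on
  $H$. We use a different framing. Add a vertex $\infty$, an arrow $I$
  out of it of weight $1$, and an arrow $J$ into it of weight
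  $t_2t_3$. This is the situation of \S\ref{sec:framing} with $F = (1
  - t_1)V$, and $\chi = 0$. In dimension one at $\infty$ there are two
  stability conditions: either $I$ generates $V$, or $J$ cogenerates
  $V$. Let $Z^\pm = \sum_n Z_n^\pm$ be the corresponding functionals
  $\chi(\Ovir \otimes -)$, so that $Z_0^\pm = \partial$. By
  \eqref{eq:HN}, $Z^+ * \delta = \delta * Z^-$, that is,
  \begin{equation} \label{eq:ADHM}
    Z^+ = \exp\Big(\ad\sum_n\eps_n\Big)Z^-.
  \end{equation}

  Take the potential $\tr X_1([X_2, X_3] + IJ)$. On its critical
  locus, $X_1$ commutes with $X_2$ and $X_3$, and $X_1I = 0 = JX_1$.
  Either stability condition then forces $X_1 = 0$. So both critical
  loci are $\Hilb^n(\bC^2)$, by its ADHM description \cite{Nak}, and
  they have finitely many $\sT_{t_1}$-fixed points. Hence $Z^\pm$ are
  regular.

  We show by induction on $n$ that $(1 - t_1^k)\psi_k(V)\eps_n$ is
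  regular for all $k \neq 0$. If $\eps_j$ has this property and $B$ is
  regular, then $[\eps_j, B]$ is regular. This follows as in
  Lemma~\ref{lem:lie}(i), because $\chi = 0$ and every coefficient of
  $\cE$ involving $V$ is divisible by $1 - t_1$. Thus \eqref{eq:ADHM}
  shows that $[\eps_n, \partial]$ is regular. Since $1 - y^k$ does not
  vanish identically on $H$, Lemma~\ref{lem:framing-regular} completes
  the induction.

  By \eqref{eq:G}, each term of $G - 1$ is a multiple of some $(1 -
  t_1^k)\psi_k(V)$. So $\eps_n(G - 1)$ is regular.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:C3}.]
  The stated expression is $\sE(\bC^3) = \Omega_1$. So we must show
  that
  \[ \Delta \coloneqq \sJ_n - \sum_{k \mid n}\frac{1}{k}\psi_k\sJ_1 \]
  vanishes. Theorem~\ref{thm:input}(ii), evaluated at $f = 1$, gives
  \[ \sum_{n \ge 0}(-x)^n\chi\big(\Hilb^n(\bC^3), \Ovir\big) = \exp\sum_{n>0}(y^{n/2} - y^{-n/2})\,\eps_n(1)\,x^n. \]
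  By Nekrasov's formula \cite[\S 3]{Oko}, the left hand side equals
  \[ \Sym\left(\frac{-\chi(\bC^3, \Ovir)\,x}{(1 - y^{1/2}x)(1 - y^{-1/2}x)}\right)
     = \Sym\Big(\eps_1(1)\sum_{n>0}(y^{n/2} - y^{-n/2})x^n\Big). \]
  Comparing logarithms shows that $\Delta|_{q=0} = 0$. By
  Lemma~\ref{lem:C3-poles}, all coefficients of $\Delta$ are then
  Laurent polynomials.

  By Theorem~\ref{thm:modularity} and Lemma~\ref{lem:holomorphic},
  $\Delta$ is a holomorphic Jacobi form of weight $1$ and index $0$.
  For fixed $\tau$, it is thus a holomorphic function on a compact
  torus, and so is independent of $\xi$. The transformation law for
  $\gamma = -1$ says that it is odd in $\xi$. Therefore $\Delta = 0$.
\end{proof}

\phantomsection
\end{document}
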